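# Totally odd clique immersions beyond $n/(2\alpha)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For each fixed $a\ge2$, we prove that every $n$-vertex graph with independence number at most $a$ contains a totally odd strong immersion of a clique of order $n/((1+1/\sqrt2)a-1)-o(n)$. The best previous denominator was $2a-3/2$. For $a=2$ this raises the constant $2/5$ to $\sqrt2-1$. We also obtain a leading coefficient below $2$ uniformly in $a$, with paths of length at most $2a-1$. These results solve two problems of Bustamante.

## 1. Introduction

A *totally odd strong immersion* of $K_t$ in a graph $G$ consists of $t$ branch vertices and pairwise edge-disjoint paths of odd length, one joining each pair of branch vertices, with no branch vertex interior to a path. Let $\iota_L(G)$ be the largest $t$ for which there is such an immersion with all paths of length at most $L$.

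Bustamante, Quiroz, Stein and Zamora [2] conjectured that every $n$-vertex graph has a weak clique immersion of order at least $n/\alpha(G)$. A conjecture of Jiménez, Quiroz and Thraves Caro [8] would give a totally odd strong one. For $\alpha(G)\le a$, the known results are as follows.

- Gauthier, Le and Wollan [6] obtained order $2\lfloor n/5\rfloor$ for $a=2$. For general $a$, [2] obtained roughly $n/(2.25a)$.
- The best bound is due to Bustamante [1, Theorem 1]: if $G$ has an edge and $n\ge a\ge2$, then
$$\iota_{2a-1}(G)\ge\frac{n+a-1}{2a-3/2}.\tag{B}$$
- Without the parity condition, the case $a=2$ was settled by Dahlke [3] for weak immersions and by Deng and Wu [4] for strong ones. As noted in [1], this gives the denominator $2a-2$ for general $a$.

Throughout, put
$$\lambda=1/\sqrt2,\qquad f(1)=1,\qquad f(a)=(1+\lambda)a-1\quad(a\ge2).$$

**Theorem 1.** *Fix $a\ge2$. Every $n$-vertex graph $G$ with $\alpha(G)\le a$ satisfies*
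$$\iota_{6a+15}(G)\ge \frac{n}{f(a)}-o(n).$$

Here $f(a)\approx1.7071a-1$, so the coefficient of $n$ exceeds that in (B) for every $a\ge2$. For $a\ge4$ we have $f(a)<2a-2$, so the bound is new even for weak immersions with no parity condition. For $a=2$ it is $(\sqrt2-1-o(1))n$. This solves Problem 1 of [1], which asks for a constant above $2/5$.

Theorem 1 needs $n$ large in terms of $a$, and it uses longer paths than (B). Our second theorem needs only $n/a$ to be large, and keeps the length bound.

**Theorem 2.** *There is an absolute constant $\tau$ such that every $n$-vertex graph $G$ with $\alpha(G)\le a$ and $n\ge\tau a$ satisfies $\iota_{2a-1}(G)\ge n/(1.93a)$. If also $a\ge605$, then $\iota_{2a-1}(G)\ge n/(1.88a)$.*

When $n<\tau a$, (B) gives order at least $(n+a)/(2a)\ge(1+1/\tau)n/(2a)$. Complete and edgeless graphs being trivial, there is therefore an absolute $c<2$ such that $\iota_{2\alpha(G)-1}(G)\ge n/(c\alpha(G))$ for **every** nonempty graph. This solves Problem 2 of [1]. The conjectured value $c=1$ remains open.

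The proof of (B) deletes a maximum independent set and uses its edges to attach one new branch vertex. For Theorem 1 we do this fractionally. The additive term $-1$ in $f$ ensures that only cuts isolating one vertex of the independent set can obstruct the routing, and we repair these cuts with small fractional helpers. For $a=2$ we use five-cycles, as in [6], but route from all five vertices at once. We then round, following the approach of Haxell and Rödl [7] to fractional packings.

## 2. Fractional immersions

Let $R$ be a finite graph on a set $V$. In Sections 2–6, **each vertex of $R$ counts as adjacent to itself**. We write $N[v]$ and $N[X]$ for closed neighbourhoods, $\alpha(X)$ for the usual independence number of $R[X]$, and $w(X)=\sum_{v\in X}w(v)$.

A *cell* $C$ has a *type* in $V$ and a *mass* $|C|\ge0$, and is either a *branch* cell or an *inner* cell. A *route* of length $\ell$ is a sequence $C_0,\dots,C_\ell$ of distinct cells such that:

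- $\ell$ is odd and consecutive cells have adjacent types;
- $C_0,C_\ell$ are branch cells of nonadjacent types, and the other cells are inner.

A *routing* gives nonnegative weights to routes, subject to two constraints for each pair of cells $C,D$. The routes in which $C,D$ are consecutive have total weight at most $|C||D|$, and so do the routes with ends $C,D$.

A *system* for $w:V\to\mathbb R_{\ge0}$ is a finite set of cells, with total mass $w(v)$ of each type $v$, together with a routing. Its *size* is the total mass of its branch cells. Its *defect* is $\sum|C||D|$, taken over pairs of branch cells of nonadjacent types, minus the total route weight.

Suppose $\alpha(R)=a\ge2$. Call a positive weighting $w$ *tight* if $w(V)=f(a)$ and $w(X)\le f(\alpha(X))$ for all nonempty $X$. In particular, cliques then have weight at most $1$.

A *state* is a function $p$ with $0\le p\le w$ and $p(V)=1$. We always write $z=w-p$. The *old cells* of the state are a branch cell of mass $p(v)$ and an inner cell of mass $z(v)$, for each type $v$.

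A function $g:V\to\mathbb R_{\ge0}$ *serves* $p$ if one can add *new cells* and choose a routing so that:

- the new cells of type $v$ have total mass $g(v)$, and the new branch cells have total mass $1$;
- all routes used alternate between new and old cells and have length at most $2a+5$;
- each new branch cell $C$ is joined to each old branch cell $D$ of nonadjacent type by total weight exactly $|C||D|$.

Increasing $g$ preserves this property. If $g_1$ and $g_2$ serve $p$, then so does $(g_1+g_2)/2$: take both families of new cells, and halve their masses and all route weights.

**Proposition 3.** *If $w$ is tight, then some $g$ with $g(V)=f(a)$ serves every state.*

We prove this in Sections 3–5.

## 3. Routing from one root

Let $w$ be tight, let $p$ be a state, and let $I$ be a maximum independent set. Take a new cell of mass $1$ for each $x\in I$. One of these, the *root*, is a branch cell, and the others are inner. We may add further new inner cells, called *helpers*.

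Form a directed network as follows. For each new cell $H$ and each $v$ adjacent to its type, put arcs in both directions between $H$ and the old inner cell of type $v$, of capacity $|H|z(v)$. Also put an arc from $H$ to the old branch cell of type $v$, of capacity $|H|p(v)$. Join each old branch cell to a sink by an arc whose capacity is its mass. Some arcs at helpers will be deleted below.

A flow of value $1$ from the root to the sink gives the required routing, apart from the length bound. Indeed, we cancel cycles, decompose into paths, and discard the paths ending at a type adjacent to the root.

Consider a cut, and let $X$ be the set of new cells on its source side. Let $i(v)$ be the total mass of cells in $X$ with arcs to the old cells of type $v$. Let $o(v)$ be the total mass of new cells outside $X$ receiving an arc from the old inner cell of type $v$. The cut has capacity at least
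$$\sum_v\bigl(z(v)\min\{i(v),o(v)\}+p(v)\min\{i(v),1\}\bigr).\tag{1}$$

Put $J=X\cap I$ and $J'=I\setminus J$. If $J'=\emptyset$, then (1) is at least $1$, because $N[I]=V$. Otherwise $\alpha(V\setminus N[J])\le|J'|$, and symmetrically, so (1) is at least
$$w(N[J]\cap N[J'])\ge f(a)-f(|J|)-f(|J'|).$$
The right side equals $1$ if $|J|,|J'|\ge2$. Thus only cuts separating one $x\in I$ from $I-x$ need attention.

For $x\in I$, partition $V$ into
$$P_x=V\setminus N[I-x],\qquad O_x=V\setminus N[x],\qquad C_x=N[x]\cap N[I-x].$$
The sets $P_x$ are disjoint cliques. Put $\delta_x=1-w(C_x)$, and call $x$ *bad* if $\delta_x>0$. We omit the subscript when $x$ is fixed.

Helpers for $x$ are specified by a mass function $h$ with $h(V)\le1$. If $x$ is the root, keep only their arcs from $P$ and to $O$. Otherwise keep only their arcs from $O$ and to $P$. Define
$$\begin{aligned}
D_1&=\delta-p(P),& G_1&=\sum_yh(y)\min\{z(N[y]\cap P),\,w(N[y]\cap O)\},\\
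D_2&=\delta-p(O),& G_2&=\sum_yh(y)\min\{z(N[y]\cap O),\,w(N[y]\cap P)\}.
\end{aligned}$$
Every cut separating $x$ from $I-x$ has capacity at least
$$1-D_1+G_1\ \text{ if $x$ is the root},\qquad 1-D_2+G_2\ \text{ otherwise}.\tag{2}$$

To see the first bound, note that $i(v)\ge1$ on $P\cup C$ and $o(v)\ge1$ on $O\cup C$. So $C$ contributes at least $1-\delta$ to (1), and the branch cells of $P$ contribute $p(P)$. A helper $y$ contributes a further $h(y)w(N[y]\cap O)$ if it lies in $X$, and $h(y)z(N[y]\cap P)$ otherwise. These contributions add because $h(V)\le1$. The second bound follows by exchanging $P$ and $O$.

We will use helpers only for the root $r$ and at most one other vertex $x$. The old cells in $P_r$ can be entered only from $r$, so a path uses at most one helper for $r$. After a helper for $x$, a path enters $P_x$ and then either ends or visits $x$. So it uses at most two helpers for $x$. Each route therefore has at most $a+3$ new cells, and length at most $2a+5$.

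## 4. Proposition 3 for $a\ge3$

Tightness, applied to non-neighbourhoods, gives
$$w(N[v])\ge f(a)-f(a-1)=1+\lambda,\tag{3}$$
and, for nonadjacent $u,v$,
$$w(N[u]\cup N[v])\ge f(a)-f(a-2)>3.\tag{4}$$
For a bad $x$ we have $w(N[x])=w(P)+1-\delta\le2-\delta$. By (3),
$$w(P)\ge\lambda+\delta,\qquad \delta\le1-\lambda.\tag{5}$$

**Lemma 4.** *Each bad $x$ has a helper function $h_x$ of total mass $\delta/\lambda$ such that, for every state,*

1. *$D_1\le2G_1$, and*
2. *$D_1\le G_1$ or $D_2\le G_2$.*

*Proof.* Put
$$\beta=\delta/\lambda,\qquad\kappa=\lambda/(2-\beta),\qquad\theta=(1+\delta)/2.$$
Then $\beta\le\sqrt2-1$, $\kappa<\theta<\lambda$, and $\delta=\beta\kappa(2-\beta)$. Since $p(C)\le1-\delta$, every state has $D_1+D_2\le\delta$. Both assertions are trivial if $D_1\le0$. So we only check states with $p(P)<\delta$, for which $z(P)>\lambda$ by (5).

**Case 1: some $y$ has $w(N[y]\cap P)\ge\kappa$ and $w(N[y]\cap O)\ge\theta$.** Put mass $\beta$ on $y$. Then
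$$G_1\ge\beta(\kappa-p(P)),\qquad G_2\ge\beta\min\{\theta-p(O),\kappa\}.$$
The first assertion follows from $2\beta\kappa\ge\delta$ and $2\beta\le1$.

Suppose $D_1>G_1$. Then $(1-\beta)p(P)<\delta-\beta\kappa=(1-\beta)\beta\kappa$. Hence $p(O)\ge\delta-p(P)>\delta-\beta\kappa$. The function $s\mapsto s+\beta\min\{\theta-s,\kappa\}$ is increasing. At $s=\delta-\beta\kappa$ it equals $\delta$, because
$$\theta-\delta=(1-\delta)/2\ge\lambda/2\ge\kappa(1-\beta).$$
Thus $p(O)+G_2\ge\delta$, that is, $D_2\le G_2$.

**Case 2: there is no such $y$.** Let $L=\{v:w(N[v]\cap O)<\theta\}$ and $t=w(P)$. Since $w(N[x])+2\theta\le3$, (4) shows that $L$ is a clique. Each $v\notin L$ has $w(N[v]\cap P)<\kappa<t$. Hence $P\subseteq L$ and $w(L\setminus P)\le1-t$.

Put $h_x=\beta w/t$ on $P$, and zero elsewhere. Let $\mathbb E$ denote the average over $y\in P$ with weights $w(y)/t$. Suppose that $0\le\mu\le w$, $\mu(P)=0$ and $\mu(V)\le1$. Double counting gives
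$$\mathbb E\,\mu(N[y])\le\mu(L)+\frac\kappa t\bigl(\mu(V)-\mu(L)\bigr)
\le1-t+\frac\kappa t\bigl(\mu(V)-1+t\bigr)\le1-t+\kappa\mu(V).$$
By (3), it follows that
$$\mathbb E\,(w-\mu)(N[y]\setminus P)\ge\lambda-\kappa\mu(V).$$

For $y\in P$ we have $w(N[y]\cap O)<\theta<z(P)$, so the minima defining $G_1$ and $G_2$ are attained by the terms involving $O$. Take $\mu=w|_C$, and also $\mu=w|_C+p|_O$ when $D_2>0$. These choices give, respectively,
$$G_1\ge\delta-\beta\kappa(1-\delta),\qquad G_2\ge\delta-\beta\kappa(1-D_2).$$
As $\beta\le2\delta$, we have $2\beta\kappa(1-\delta)\le\delta$. So $2G_1\ge\delta\ge D_1$.

Suppose that both $D_1>G_1$ and $D_2>G_2$. Then
$$D_2\le\delta-D_1<\beta\kappa(1-\delta),\qquad(1-\beta\kappa)D_2>\beta\kappa(1-\beta).$$
Thus $(1-\delta)(1-\beta\kappa)>1-\beta$, which rearranges to $\lambda+\kappa(1-\delta)<1$. Substituting for $\kappa$ and $\delta$ gives $3\lambda-2<\beta(\lambda-1/2)$. But the left side exceeds $0.12$ and the right side is below $0.09$. ∎

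Set $h_x=0$ if $x$ is not bad, and let $g=\mathbf 1_I+\sum_xh_x$.

**The mass of $g$ is at most $f(a)$.** We need $\sum_xh_x(V)\le\lambda a-1$. If at most $a-1$ vertices are bad, the sum is at most $(a-1)(2\lambda-1)\le\lambda a-1$.

Suppose all are bad. Every vertex outside $\bigcup_xP_x$ lies in at least two sets $C_x$, so $\sum_x(1-\delta_x)\ge2(f(a)-a)$. Hence $\sum_x\delta_x\le2-(2\lambda-1)a\le5-6\lambda$, and
$$\sum_xh_x(V)\le(5-6\lambda)/\lambda<1.08<3\lambda-1\le\lambda a-1.$$

**The function $g$ serves every state $p$.** Call $x\in I$ *critical* if $D_2>0$ for $x$, that is, if $p(N[x])>1-\delta_x$. Two critical vertices $x,x'$ would give
$$w(N[x]\cup N[x'])<(2-\delta_x)+(2-\delta_{x'})-(1-\delta_x-\delta_{x'})=3,$$
contrary to (4). So there is at most one critical vertex, say $x^*$. By (2), a vertex that is neither critical nor the root needs no helpers.

If $x^*$ exists and satisfies $D_1\le G_1$, take it as the root with helpers $h_{x^*}$. Every cut then has capacity at least $1$.

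Otherwise, either $x^*$ satisfies $D_2\le G_2$, or it does not exist, in which case read $h_{x^*}$ as zero. Choose two noncritical vertices $x_1,x_2\in I$. For $i=1,2$, take $x_i$ as the root with helpers $2h_{x_i}$, whose mass is at most $1$, and give $x^*$ its helpers. By Lemma 4(1) and the bounds (2), the function $\mathbf 1_I+2h_{x_i}+h_{x^*}$ serves $p$. The average of these two functions is at most $g$, so $g$ serves $p$.

Increasing $g$ to total mass $f(a)$ finishes the case $a\ge3$.

## 5. Proposition 3 for $a=2$

Now $w(V)=1+\sqrt2$ and $z(V)=\sqrt2$. We may delete edges until $R$ is edge-minimal with $\alpha(R)=2$, since this preserves tightness. As $w(V)>2$, the graph is not covered by two cliques, so it is connected.

As in [1, 6], $R$ has an induced five-cycle. Take an induced path $uvu'$. Minimality gives a vertex $s$ nonadjacent to $u,v$ and a vertex $s'$ nonadjacent to $v,u'$. Since $\alpha(R)=2$, the vertices $u,v,u',s,s'$ form an induced cycle. Rename it $v_0\dots v_4$, with indices modulo $5$.

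Let $S(v)=\{i:v\in N[v_i]\}$. The non-neighbours of $v$ form a clique, so $S(v)$ contains three consecutive indices. Put
$$Q_i=N[v_i],\qquad V_k=\{v:S(v)=\{k-1,k,k+1\}\}.$$

### Case 1: $w(V_k)+w(V_{k+2})>\sqrt2$ for some $k$

By symmetry, assume $k=0$ and $w(V_0)\ge w(V_2)$. Use Section 3 with $I=\{v_1,v_4\}$, root $x=v_1$, and one helper of type $v_3$ and mass $\sigma=\sqrt2-1$. The total mass is $f(2)$.

Since $V_0\subseteq C$, we have $\delta<1-\lambda$, and we may assume $\delta>0$. The vertex $v_3$ is adjacent to all of the clique $O$, and to all of $V_2\subseteq P$. Moreover,
$$w(O)\ge\sqrt2-w(C)=\sigma+\delta,\qquad w(V_2)>\sqrt2-w(C)=\sigma+\delta.$$
By (2), every cut separating $v_1$ from $v_4$ has capacity at least
$$1-\delta+p(P)+\sigma(\sigma+\delta-p(P))\ge1+\sigma^2-(1-\sigma)\delta\ge1,$$
because $\sigma^2=(1-\sigma)(1-\lambda)$.

### Case 2: $w(V_k)+w(V_{k+2})\le\sqrt2$ for all $k$

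At each $v_i$, take a new branch cell of mass $1/5$ and a new inner cell of mass $\sqrt2/5$. Call these *root $i$* and *hub $i$*. For convenience, multiply their masses and all route weights by $5$.

Fix a state $p$. We use routes of the form
$$\text{root }i,\quad\text{old inner cell }v,\quad\text{hub }j,\quad\text{old branch cell }u,$$
where $i\in S(v)\setminus S(u)$ and $j\in S(v)\cap S(u)$. Call weights $\varphi(i,v,j,u)\ge0$ *admissible* if:

- (a) $\sum_{v,j}\varphi(i,v,j,u)=p(u)$ whenever $u\notin Q_i$;
- (b) $\sum_{j,u}\varphi(i,v,j,u)\le\lambda z(v)$ whenever $v\in Q_i$;
- (c) $\varphi(i,v,j,u)\le\frac{2}{|S(v)|-1}\sum_{j'}\varphi(i,v,j',u)$.

Admissible weights meet the demands and respect the capacities at the roots. At most $|S(v)|-1$ roots use a given pair $(v,j)$, so its load is at most $2\lambda z(v)=\sqrt2z(v)$. If $|S(u)|\ge4$, the load on $(j,u)$ is at most $p(u)$.

It remains to control the pairs $(j,u)$ with $u\in V_k$. Put $p_k=p(V_k)$, and let $\Lambda(k,j)$ be the total weight passing from hub $j$ to branch cells in $V_k$. Then $\sum_j\Lambda(k,j)=2p_k$. We may redistribute route ends within $V_k$ in proportion to $p$, so it suffices to achieve
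$$\Lambda(k,j)\le\sqrt2p_k\qquad\text{for all $k$ and all }j\in\{k-1,k,k+1\}.\tag{6}$$

**Claim.** *For any choice of indices $j_k\in\{k-1,k,k+1\}$, some admissible $\varphi$ has $\Lambda(k,j_k)\le\sqrt2p_k$ for all $k$.*

The Claim implies (6). Indeed, the admissible weights form a compact convex set. If none satisfied (6), separation would give multipliers $c(k,j)\ge0$ with $\sum c(k,j)(\Lambda(k,j)-\sqrt2p_k)>0$ for all admissible $\varphi$. For each $k$, let $c_1\ge c_2$ be the two largest multipliers, and let $j_k$ attain $c_1$. The weights from the Claim satisfy
$$\sum_jc(k,j)\Lambda(k,j)\le(c_1-c_2)\sqrt2p_k+2c_2p_k\le\sqrt2p_k(c_1+c_2).$$
Summing over $k$ gives a contradiction.

*Proof of the Claim.* Since $V\setminus Q_i$ is a clique,
$$\lambda z(Q_i)\ge\lambda\bigl(\sqrt2-1+p(V\setminus Q_i)\bigr)\ge p(V\setminus Q_i).$$
So root $i$ can allocate the *supplies* $\lambda z(v)$, for $v\in Q_i$, to meet the demands $p(u)$, for $u\notin Q_i$. Any allocation can be split among hubs in accordance with (c), because
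$$|S(v)\cap S(u)|\ge|S(v)|-2\ge(|S(v)|-1)/2.$$
For $u\in V_k$, put as little as possible on hub $j_k$. Call the weight reaching $V_k$ through other hubs its *relief*. We need relief at least $(2-\sqrt2)p_k$.

If $j_k=k\pm1$, put $b_k=k\pm2$, with the same sign, and call supply from $V_{b_k}$ *poor* for $V_k$. If $j_k=k$, no supply is poor for $V_k$. Supply from $v$ that is not poor counts fully as relief, with one exception. If $|S(v)|=4$ and the missing index is in $\{k-1,k,k+1\}\setminus\{j_k\}$, two thirds of it count. In this exceptional case $v\in Q_{k-2}\cap Q_{k+2}$.

Root $i$ supplies the two classes $V_{i+2}$ and $V_{i-2}$, and possibly some vertices in no class. Choose its allocation as follows.

- Suppose $b_{i+2}=b_{i-2}=i$. Offer the supply of each $v\in Q_i\setminus V_i$ wholly to $V_{i+2}$ if $v\notin Q_{i-1}$, wholly to $V_{i-2}$ if $v\notin Q_{i+1}$, and half to each otherwise. This is well defined because $Q_{i-1}\cup Q_{i+1}=V$. Each class takes as much of its offer as its demand allows. Complete the allocation arbitrarily.
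- Otherwise no supply is poor for both classes. Minimise the total amount of poor supply allocated. A class that receives poor supply then receives all the supply that is not poor for it. If not, a transfer or an exchange would reduce the total.

Fix $k$. If one of the two roots $k\pm2$ sends $V_k$ no poor supply, the relief is at least $\frac23p_k\ge(2-\sqrt2)p_k$.

Otherwise, write the two roots as $b=b_k$ and $b'$, noting that $V_b\subseteq Q_b\cap Q_{b'}$. Root $b'$ follows the second rule, so it gives $V_k$ all the supply of $Q_{b'}\setminus V_b$. Under either rule, root $b$ gives $V_k$ all the supply of $Q_b\setminus Q_{b'}$, and at least half the supply of each vertex in $(Q_b\cap Q_{b'})\setminus V_b$.

Now $Q_b\cup Q_{b'}=V\setminus V_k$ and $\frac23(1+\frac12)=1$. So each $v\notin V_b\cup V_k$ provides relief at least $\lambda z(v)$. The total relief is at least
$$\lambda\bigl(\sqrt2-z(V_b)-z(V_k)\bigr)\ge\lambda\bigl(\sqrt2-w(V_b)-w(V_k)+p_k\bigr)\ge\lambda p_k\ge(2-\sqrt2)p_k.$$
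This proves the Claim, and with it Proposition 3. ∎

## 6. Proof of Theorem 1

Fix $a\ge2$ and put $F=f(a)$. For a graph $R$ with $\alpha(R)\le a$ and a weighting $w\ge0$, let
$$m(w)=\max\{w(S)/f(\alpha(S)):\emptyset\ne S\subseteq\operatorname{supp}w\},\qquad m(0)=0.$$

**Lemma 5.** *For each $\varepsilon>0$ there is a system for $w$ of size at least $m(w)-F\varepsilon|\operatorname{supp}w|$ and defect at most $(F^2+1)\varepsilon w(V)$, with routes of length at most $2a+5$.*

*Proof.* Induct on $|\operatorname{supp}w|+\lfloor w(V)/\varepsilon\rfloor$, the case $w=0$ being trivial. Unused mass can always be placed in inner cells. If $0<w(v)<F\varepsilon$ for some $v$, set $w(v)$ to zero and use induction. This lowers $m(w)$ by at most $F\varepsilon$.

Otherwise let $S$ attain $m=m(w)$, and restrict to $R[S]$. If $S$ is a clique, put all its mass in branch cells. If not, $w/m$ is tight on $S$. Take $g$ from Proposition 3 and put $w'=w-\varepsilon g\ge0$ on $S$. Then $m(w')\ge m-\varepsilon\ge0$.

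Take the system for $w'$ given by induction. If its size exceeds $m-\varepsilon$, reduce it to that value: multiply branch masses by a common factor, multiply route weights by its square, and put the released mass in inner cells. The defect does not increase. Let $p_0(v)$ and $z_0(v)$ be the resulting branch and inner masses of type $v$.

Choose $p$ with $p_0\le p\le w$ and $p(S)=m$. Then $z=w-p\le z_0+\varepsilon g$. Take the routing by which $g$ serves $p/m$, and scale old masses by $m$, new masses by $\varepsilon$, and route weights by $\varepsilon m$. Reduce the routes ending at each type $u$ in proportion to $p_0(u)/p(u)$.

Whenever $z(v)>z_0(v)$, multiply the weights of routes through the old inner cell $v$ by $z_0(v)/z(v)$. These routes had total weight at most $\varepsilon Fz(v)$. So the total loss is at most $\sum_v\varepsilon F\cdot\varepsilon g(v)\le\varepsilon^2F^2$.

Distribute the remaining routes among the cells of the system for $w'$, in proportion to mass within each type and kind of cell. These routes use only pairs containing a new cell, so they are compatible with the existing routing. The size increases by $\varepsilon$. The defect increases by at most $(F^2+1)\varepsilon^2$, allowing for pairs of new branch cells. Since $w'(S)\le w(V)-\varepsilon$, the lemma follows. ∎

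We round using Kahn's form [9] of the Frankl–Rödl–Pippenger theorem.

> For all $r$ and $\eta>0$ there is $\zeta>0$ with the following property. Suppose a hypergraph with edges of size at most $r$ has a fractional matching of total weight $W$, in which the edges containing any two given vertices have total weight at most $\zeta$. Then it has a matching of size at least $(1-\eta)W$.

Fix a small $\gamma>0$. Let $G$ have $n$ vertices and $\alpha(G)\le a$, with $n$ large.

**Step 1: a reduced graph.** Apply Szemerédi's regularity lemma to the $K_{a+1}$-free graph $\overline G$. We obtain a bounded number of disjoint sets $U_1,\dots,U_K$ of equal size, covering $n'\ge(1-\gamma)n$ vertices. Define $R$ on $[K]$ by making $i,j$ nonadjacent when $(U_i,U_j)$ is regular with density at least $\gamma^2/4$ in $\overline G$.

For a sufficiently fine partition, the embedding lemma gives $\alpha(R)\le a$. Also, all but at most $\gamma^2n^2$ pairs of vertices in equal or adjacent parts are edges of $G$.

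Give each vertex of $R$ weight $1/K$. Lemma 5 gives a system of size at least $1/F-\gamma$ and defect at most $\gamma^2$. There are finitely many possible $R$, so we fix one such system for each, independently of $n$. Discard cells of mass zero. Represent the cells $C$ by disjoint sets of $\lfloor|C|n'\rfloor$ vertices in the appropriate parts. Let $B$ be the union of the branch cells.

**Step 2: almost all pairs.** Put $q=\lceil\sqrt n\rceil$. Consider a vertex sequence that follows a route, with ends $u,v$, and a label $i\in[q]$. Associate with them a hyperedge consisting of:

- the consecutive pairs of the sequence;
- the pair $\{u,v\}$;
- the tokens $(u,y,i)$ and $(v,y,i)$ for each interior vertex $y$.

For each route of weight $\omega$, spread weight $(1-o(1))\omega n'^2$ evenly over its hyperedges. The routing constraints give load at most $1$ on each pair. Each token has load $O(1/q)$. Two distinct pairs specify at least three vertices, so their common load is $O(1/n)$. Thus Kahn's theorem applies.

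Take the resulting sequences, and join pairs of $B$ with adjacent types directly. No pair of vertices is used twice. Discard the at most $\gamma^2n^2$ sequences that use a non-edge of $G$.

We now have edge-disjoint odd paths $P_{uv}$ in $G$, of length at most $2a+5$ and internally disjoint from $B$, for all but at most $3\gamma^2n^2$ pairs of $B$. Call the other pairs *missing*. Because of the tokens, any vertex is interior to at most $q$ of the paths with a given end.

**Step 3: repair.** Remove from $B$ the at most $6\gamma n$ vertices that lie in more than $\gamma n$ missing pairs. From the rest, set aside a set $Z$ of $\lceil8\gamma n\rceil$ vertices, and call the remainder $B'$.

For each missing pair $uv$ in $B'$ in turn, choose distinct $y,y'\in Z$ such that $P_{uy}$, $P_{yy'}$ and $P_{y'v}$ exist, have not been used in an earlier repair, and have disjoint interiors. The number of unsuitable ordered pairs $(y,y')$ is at most
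$$4\gamma n|Z|+12\gamma^2n^2+O(q|Z|)<|Z|^2.$$
The first term accounts for unavailable $P_{uy}$ or $P_{y'v}$, the second for unavailable $P_{yy'}$, and the third for intersections and for $y=y'$. So a choice exists.

The three paths concatenate to an odd path of length at most $6a+15$, internally disjoint from $B'$. Hence $B'$ is the branch set of a totally odd strong clique immersion. As $|B'|\ge(1/F-O(\gamma))n$ and $\gamma$ is arbitrary, Theorem 1 follows. ∎

## 7. Proof of Theorem 2

In this section $N(X)$ is the usual open neighbourhood. For a maximum independent set $I$ of a graph $H$ and $X\subseteq I$, put $C(X)=N(X)\cap N(I\setminus X)$. We use [1, Lemma 2.1] in the following form.

> **Fan lemma.** Let $x\in I$ and $M\subseteq V(H)\setminus I$. Suppose $|M\cap N(X)|\le|C(X)|$ for every nonempty $X\subseteq I-x$. Then $x$ is joined to the vertices of $M$ by edge-disjoint odd paths of length at most $2|I|-1$. These paths are internally disjoint from $M$, and each of their edges meets $I$.

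The idea is to choose a sequence of candidate branch vertices and thin it at random, so that no small cut is filled by branch vertices.

**Lemma 6.** *Fix $\mu\in[1/2,1)$ and an integer $A\ge2$, and put*
$$\rho=\frac{2\mu}{1+\mu},\qquad c=1+\mu+(1+1/A)(1-\rho).$$
*If $k$ is a positive integer, $\alpha(G)\le a$ and $|G|\ge cka$, then one of the following holds.*

1. *$G$ has a nonempty induced subgraph $H$ with $\alpha(H)<A$ and $|H|\ge((1+\mu)\alpha(H)-\mu)k$.*
2. *$\iota_{2a-1}(G)\ge(1-o(1))k$, where $o(1)\to0$ as $k\to\infty$, uniformly in $a$ and $G$.*

*Proof.* Suppose the first outcome fails. Let $s=k+\lfloor(1-\rho)k\rfloor$. For $1\le i\le s$, write $i'=\min\{i,k\}$ and $i''=i-i'$, and put
$$d_i=\mu i'+i'',\qquad m_i=\rho i'+i'',\qquad F_i(b)=\bigl((1+\mu)i'+(1+1/A)i''\bigr)b-d_i.$$
Note that $2d_i\ge i$, $4d_i\ge3m_i$ and $(2-\rho)\mu=\rho$.

**Nested subgraphs.** For $i=s,\dots,1$, let $H_i$ be a minimal nonempty induced subgraph with $|H_i|\ge F_i(\alpha(H_i))$, and let $I_i$ be a maximum independent set of $H_i$. We choose $H_s$ inside $G$, and $H_{i-1}$ inside $H_i-I_i$.

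This is possible because $F_i(b)-F_{i-1}(b)\ge b$ whenever $i\le k$ or $b\ge A$. For $i>k$ we do have $\alpha(H_i)\ge A$, since the first outcome fails.

Fix $i$, write $I=I_i$, and take neighbourhoods in $H_i$. For nonempty $X\subsetneq I$, the graph $H_i-N[I\setminus X]$ has independence number $|X|$. By minimality it has fewer than $F_i(|X|)$ vertices. Summing over the parts of a partition gives:

> (∗) For any partition of $I$ into $r\ge2$ parts, at least $(r-1)d_i$ vertices have neighbours in two or more parts.

Call a nonempty $X\subsetneq I$ *small* if $|C(X)|<m_i$. Two sets *cross* if they divide $I$ into four nonempty parts. By (∗), small sets do not cross, since $3d_i\ge2m_i$. Also, $I$ has no partition into $r\ge3$ small sets, since $2(r-1)d_i\ge rm_i$.

**Candidates.** We choose $x_i\in I_i$ in increasing order of $i$. Give $x_i$ weight $\pi(x_i)=\rho$ if $i\le k$, and weight $1$ otherwise. All other vertices have weight zero. Let $U_i=\{x_1,\dots,x_{i-1}\}$, so that $U_i\subseteq V(H_i)\setminus I$ and $\pi(U_i)\le m_i$.

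Call a small set $X$ *relevant* if $|U_i\cap N(X)|>|C(X)|$. Disjoint relevant sets $X,Y$ must cover $I$. Indeed, $N(X)\cap N(Y)\subseteq C(X)\cap C(Y)$ gives $|C(X)\cup C(Y)|<|U_i|<2d_i$, which contradicts (∗) if there is a third part.

Call a nonempty $X\subsetneq I$ *heavy* if $\pi(U_i\cap N(X))>|C(X)|$. Heavy sets are relevant. If both $X$ and $I\setminus X$ were heavy, then with $C=C(X)$ we would have
$$2|C|<\pi(U_i)+\pi(U_i\cap C)\le m_i+\rho|C|+(1-\rho)i''.$$
This gives $|C|<d_i$, contrary to (∗). So heavy sets pairwise intersect.

The complements of heavy sets are small, and no two of them cover $I$. Hence any two are nested or disjoint. If together they covered $I$, the maximal ones would partition $I$ into at least three small sets, which is impossible. So we can choose $x_i$ lying in every heavy set. Then
$$\pi(U_i\cap N(X))\le|C(X)|\qquad\text{for all nonempty }X\subseteq I-x_i.\tag{7}$$

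The relevant subsets of $I-x_i$ pairwise intersect and do not cross, so they form a chain. On these sets, $U_i\cap N(X)$ therefore takes at most $i$ values.

**Thinning.** Let $\eta=k^{-1/4}$. Put each $x_j$ with $j>\eta k$ into $M$ independently with probability $(1-\eta)\pi(x_j)$. For each $i>\eta k$ we require
$$|M\cap U_i|\le m_i,\qquad |M\cap U_i\cap N(X)|\le|C(X)|\quad\text{for all relevant }X\subseteq I_i-x_i.$$
By the chain property, these amount to $O(k^2)$ conditions. In each, the bound is at least $\mu\eta k$. The expectation is at most $1-\eta$ times the bound, by (7) and $\pi(U_i)\le m_i$. Chernoff's inequality shows that each condition fails with probability at most $\exp(-\Omega(k^{1/4}))$. So with high probability all of them hold, and $|M|=(1-o(1))k$.

Any $X\subseteq I_i-x_i$ with $|M\cap U_i\cap N(X)|>|C(X)|$ would now be relevant, so there is none. The fan lemma joins each $x_i\in M$ to $M\cap U_i$ inside $H_i$, using only edges that meet $I_i$. Different fans are edge-disjoint, and later branch vertices lie outside $H_i$. This gives the required immersion. ∎

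*Proof of Theorem 2.* Apply Lemma 6 with $k=\lfloor n/(ca)\rfloor$, which is large when $\tau$ is.

First take $\mu=3/4$ and $A=4$, so that $c=27/14<1.93$. In the first outcome, $H$ has at least $k$, $11k/4$ or $9k/2$ vertices, according as $\alpha(H)=1$, $2$ or $3$. Either $H$ is complete or (B) applies, and in each case $\iota_{2a-1}(G)\ge k$. Both outcomes thus give the first assertion.

Next take $\mu=\lambda$ and $A=200$, so that $c<1.8796$. In the first outcome, either $H$ is a clique on at least $k$ vertices, or $2\le\alpha(H)\le199$ and $|H|\ge(f(\alpha(H))+1-\lambda)k$. For large $k$, Theorem 1 then gives $\iota_{1209}(H)\ge k$. Since $1209\le2a-1$ for $a\ge605$, the second assertion follows. ∎

## 8. A colouring consequence

Theorem 1 also lowers the coefficient $a-3/4$ in the colouring bound of [1, Theorem 2] asymptotically, at the cost of longer paths.

**Corollary 7.** *For fixed $a\ge2$, graphs with $\alpha(G)\le a$ satisfy $\chi(G)\le(f(a)/2+o(1))\,\iota_{6a+15}(G)$ as $\chi(G)\to\infty$.*

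*Proof.* We follow the join argument of [1, 5]. We may assume that $G$ is vertex-critical, so that it is a join of vertex-critical graphs $G_j$ with connected complements. Gallai's theorem gives $|G_j|\ge2\chi(G_j)-1$.

Given $\varepsilon>0$, Theorem 1 provides $n_0$ such that $\iota_{6a+15}(G_j)\ge(1-\varepsilon)2\chi(G_j)/f(a)$ whenever $|G_j|\ge n_0$. The other factors form a graph $H$ whose complement has maximum degree below $n_0$. Step 3 of Section 6, with single edges as the paths, gives $\iota_3(H)\ge(1-\varepsilon)|H|-O_{a,\varepsilon}(1)$. The result follows because $\chi$ is additive and $\iota_L$ is superadditive under joins, and $f(a)\ge2$. ∎

## References

1. S. Bustamante, *Totally odd clique immersions in graphs with bounded independence number*, arXiv:2611.28470 (2026).
2. S. Bustamante, D. A. Quiroz, M. Stein and J. Zamora, *Clique immersions and independence number*, European J. Combin. 106 (2022).
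3. J. C. Dahlke, *The Abu-Khzam–Langston conjecture for graphs with $\alpha(G)=2$*, arXiv:2605.28159 (2026).
4. Z. Deng and C. Wu, *Strong complete immersions in graphs with independence number two*, arXiv:2611.00956 (2026).
5. H. Echeverría and J. McDonald, *Coloring graphs with independence number two and no odd clique immersions*, arXiv:2605.04022 (2026).
6. G. Gauthier, T.-N. Le and P. Wollan, *Forcing clique immersions through chromatic number*, European J. Combin. 81 (2019).
7. P. E. Haxell and V. Rödl, *Integer and fractional packings in dense graphs*, Combinatorica 21 (2001).
8. A. Jiménez, D. A. Quiroz and C. Thraves Caro, *Totally odd immersions in line graphs*, Discrete Math. 347 (2024).
9. J. Kahn, *A linear programming perspective on the Frankl–Rödl–Pippenger theorem*, Random Structures Algorithms 8 (1996).
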